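\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Rem}[equation]{Remark}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{The Fontaine-Mazur conjecture\\ for random Galois groups}
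\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-abelian Cohen-Lenstra heuristics model the Galois groups of maximal unramified extensions by random profinite groups. We prove that these random groups almost surely satisfy the unramified Fontaine-Mazur conjecture, in all dimensions and for all primes. At primes not dividing the number of roots of unity in the model, they also satisfy Boston's strengthening of it. The proof needs only an upper bound for the moments. It follows that the heuristics imply the conjectures, for any given dimension and coefficient field or residue field, for a set of number fields of density~$1$. For function fields over large finite fields we obtain an unconditional result.
\end{abstract}

\tableofcontents

\section{Introduction}

For any number field $K$, the unramified Fontaine-Mazur conjecture \cite[Conj.\,5a--b]{FM} says that every everywhere unramified $p$-adic representation of the absolute Galois group of $K$ has finite image. Boston \cite{Boston} conjectured the same for representations over any complete noetherian local ring with finite residue field, such as $\BF_p[[t]]$. Both conjectures are open. For recent progress in dimension $2$ see Luo \cite{Luo}.

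A quite different set of conjectures describes how the Galois group of the maximal unramified extension is distributed as $K$ varies. Probability measures for this were constructed by Boston-Bush-Hajir \cite{BBH} and Pink-Rubio \cite{PR} for $p$-tower groups of imaginary quadratic fields, and in increasing generality by Liu-Wood-Zureick-Brown \cite{LWZ}, Liu-Willyard \cite{LW} and Sawin-Wood \cite{SW}. Nothing in these constructions refers to $p$-adic representations. So the problem arises whether the two sets of conjectures are compatible, that is, whether the random groups satisfy the conjectures of Fontaine-Mazur and Boston with probability~$1$.

Two cases of this were known. Representations with infinite solvable image are excluded if every open subgroup has finite abelianization. Whether that holds almost surely was asked in \cite[\S1.5]{LWZ} and answered by Pink-Rubio \cite[Thm.\,11.4]{PR} and Shusterman-Zimmerman \cite[Thm.\,1.3]{SZ}. In the non-solvable case, Pink \cite[Thm.\,8.5]{Pink25} showed that for $p>3$ almost every Schur $\sigma$-group of Zassenhaus type $(3,3)$ is finite; see Ahlqvist-Pink \cite{AP} for $p=3$. There the random group is itself $p$-adic analytic of dimension $\le3$. We know of no earlier result that excludes all infinite linear quotients of the random groups that are infinite by the Golod-Shafarevich inequality.

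\medskip
We treat all these models at once. Let $t(H)$ denote the number of solutions of $h^2=1$ in a finite group~$H$, and fix an integer $w\ge1$, which accounts for the roots of unity in the base field. Consider any random profinite group $Y$ whose expected number of surjections onto each finite group $H$ is at most a constant times
$$t(H)\cdot|H^2(H,\BZ/w\BZ)|.$$
Our main result is that, almost surely, all representations of all open subgroups of $Y$ over all fields $\overline\BQ_p$ have finite image, and that the same holds over all complete noetherian local rings with finite residue field of characteristic $p\nmid w$ (see Theorem \ref{Main}). This applies to the measures of Sawin-Wood, which include the earlier ones as cases with $w=1$ (see Theorem \ref{Models}). For Boston's conjecture the primes dividing $w$ remain open.

A statement of measure $1$ need not imply one of density~$1$. But here we can make this passage, once the dimension and the coefficient field or residue field are fixed (see Theorem \ref{Density}). Thus upper bounds of the conjectured size for the Cohen-Lenstra moments imply the corresponding cases of both conjectures for almost all number fields in a family (see Theorem \ref{NF}). For function fields the required moments are known, and the conclusion becomes unconditional (see Theorem \ref{FF}).

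\medskip
Our argument uses two things from the work of Pink. One is the structure theorem \cite{Pink98} for compact linear groups. The other is the technique of \cite[Props.\,4.7, 8.3]{Pink25}, where groups are sorted into countably many isomorphism classes, each of which has measure $0$ because it has many automorphisms. In characteristic $p$ we are led instead to continuous families of groups. The central step is a bound for the total mass of the finite quotients in such a family (see Proposition \ref{Mass}).

Section \ref{PG} fixes notation and defines negligible classes of profinite groups. Sections \ref{AT} and \ref{ST} show that the groups of abelian and of semisimple type are negligible, and Section \ref{LQ} shows that a representation with infinite image produces a quotient of one of these types. Sections \ref{RG} and \ref{FG} contain the results on random groups and on families, and Section \ref{GG} applies them to Galois groups.

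\section{Profinite groups}
\label{PG}

All homomorphisms and representations of profinite groups are understood to be continuous, and all subgroups to be closed. We write $\Sur(Y,H)$ for the set of surjective homomorphisms $Y\to H$. A \emph{local field} is a finite extension of $\BQ_p$ or $\BF_p((t))$. A \emph{coefficient ring} is a commutative complete noetherian local ring with finite residue field.

A profinite group is \emph{small} if it has only finitely many open subgroups of each index. This property passes to quotients and to open subgroups, and a small pro-$p$-group is finitely generated. By inducing representations we obtain:

\begin{Lem}\label{Induce}
If an open subgroup of $Y$ has a representation over a topological ring $R$ with infinite image, so does~$Y$. In particular, if an open subgroup surjects onto $\BZ_p\cong1+p^2\BZ_p$, then $Y$ has a representation over $\BQ_p$ with infinite image.
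\end{Lem}

Fix an integer $w\ge1$. To any finite group $H$ we associate the numbers
$$t(H):=|\{h\in H\mid h^2=1\}|\qquad\hbox{and}\qquad M(H):=t(H)\cdot|H^2(H,\BZ/w\BZ)|.$$
We call a class of profinite groups \emph{negligible} if for every $\varepsilon>0$ there is a set $S$ of isomorphism classes of finite groups such that every member of the class has a quotient in $S$ and
$$\sum_{H\in S}\frac{M(H)}{|\Aut(H)|}\ <\ \varepsilon.$$
Any countable union of negligible classes is negligible.

The next two facts control the two factors of $M(H)$. The first is a form of an inequality of Brauer and Fowler \cite{BF}.

\begin{Prop}\label{Invol}
Let $V$ be a subgroup of index $m$ in a finite group~$H$, and let $c(V)$ be the proportion of commuting pairs in $V\times V$. Then $t(H)\le m\,|V|\sqrt{c(V)}$.
\end{Prop}

\begin{Proof}
The group $V$ has $c(V)|V|$ irreducible characters. Each of them induces to a character of $H$ with at most $m$ constituents, so $H$ has at most $m\,c(V)|V|$ irreducible characters~$\chi$. The Frobenius-Schur formula gives $t(H)\le\sum_\chi\chi(1)$. Since $\sum_\chi\chi(1)^2=m|V|$, the claim follows from the Cauchy-Schwarz inequality.
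\end{Proof}

\begin{Prop}\label{H2}
Let $V$ be an open normal pro-$p$-subgroup of a profinite group~$H$, and let $N$ run through the open normal subgroups of $H$ contained in~$V$.
\begin{enumerate}
\item[(a)] If $p\nmid w$, then $H^2(H/N,\BZ/w\BZ)\cong H^2(H/V,\BZ/w\BZ)$.
\item[(b)] If $H$ is $p$-adic analytic, then $|H^2(H/N,\BZ/w\BZ)|$ is bounded independently of~$N$.
\end{enumerate}
\end{Prop}

\begin{Proof}
Part (a) holds because $|V/N|$ is prime to~$w$. For (b) use the exact sequence
$$\Hom(N,\BZ/w\BZ)^H\longrightarrow H^2(H/N,\BZ/w\BZ)\longrightarrow H^2(H,\BZ/w\BZ).$$
A compact $p$-adic analytic group has finite rank and is finitely presented (see \cite[Chs.\,4, 8]{DDMS}). So the left term has bounded order and the right term is finite.
\end{Proof}

\section{Groups of abelian type}
\label{AT}

We say that a profinite group $H$ has \emph{abelian type} if it possesses an open normal subgroup $V\cong\BZ_p^e$ for some prime $p$ and some $e\ge1$.

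\begin{Prop}\label{AbNeg}
The class of groups of abelian type is negligible.
\end{Prop}

\begin{Proof}
A finite group $Q$ has only finitely many $\BZ_p$-lattices $V$ of a given rank up to isomorphism, and each $H^2(Q,V)$ is finite. So there are only countably many groups of abelian type, and it suffices to treat a single one.

Write $V$ additively, and set $m:=[H:V]$ and $H_j:=H/p^jV$ and $\bar V:=V/p^jV$. Consider any $\sigma\in H_j$ with $\sigma^2=1$. For $v\in\bar V$ the element $v\sigma$ has square $1$ if and only if $(1+\sigma)v=0$, and then $2v=(1-\sigma)v$. The number of such $v$ is therefore at most $2^e\,|(1-\sigma)\bar V|$. As $|(1-\sigma)\bar V|$ is the number of $\bar V$-conjugates of~$\sigma$, summing over the cosets of $\bar V$ gives
$$t(H_j)\ \le\ m\,2^e\,|\Inn(H_j)|.$$

Next, the extension class of $H$ in $H^2(H/V,V)$ is annihilated by~$m$. So for each $\lambda\in1+pm\BZ_p$ the multiplication by $\lambda$ on $V$ extends to an automorphism of~$H$. These automorphisms induce at least $p^{j-1}/m$ different automorphisms of~$\bar V$, whereas inner automorphisms induce at most~$m$. Hence
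$$|\Aut(H_j)|\ \ge\ p^{j-1}m^{-2}\,|\Inn(H_j)|.$$
With Proposition \ref{H2} (b) we conclude that $M(H_j)/|\Aut(H_j)|\to0$ for $j\to\infty$.
\end{Proof}

\section{Groups of semisimple type}
\label{ST}

Let $k$ be a local field of residue characteristic~$p$, and let $\CG$ be a connected simply connected semisimple group over $k$ of dimension $D>0$. Its automorphism group scheme $\CA$ is a smooth linear algebraic group of dimension~$D$, and conjugation defines a finite homomorphism $\iota\colon\CG\to\CA$. Consider in addition
\begin{itemize}
\item a compact open subgroup $B<\CA(k)$,
\item a $B$-invariant open pro-$p$-subgroup $V<\CG(k)$ which $\iota$ maps injectively into~$B$, and
\item a finite group $Q$.
\end{itemize}
We call $\tau=(k,\CG,B,V,Q)$ a \emph{semisimple type}. Note that $\iota(V)$ is normal in~$B$. A \emph{group of type $\tau$} is a group $H$ with $\iota(V)\subset H\subset B$ and $H/\iota(V)\cong Q$.

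\begin{Prop}\label{Countable}
Up to isomorphism there are only countably many semisimple types.
\end{Prop}

\begin{Proof}
There are countably many local fields~$k$, and each has countably many finite separable extensions. So there are countably many quasi-split groups~$\CG$. Each has finitely many inner forms by the theorems of Kneser and Bruhat-Tits \cite{BT}. Finally, a second countable space has only countably many compact open subsets.
\end{Proof}

\begin{Rem}\label{CharRem}\rm
If $k$ has characteristic~$0$, then $\iota(V)$ is open in~$B$, and there are only finitely many groups of type~$\tau$. This fails when $\iota$ is inseparable. For $\CG=\SL_p$ over $\BF_p((t))$, for example, the group $k^\times/(k^\times)^p$ is uncountable, and there can be uncountably many groups of one type.
\end{Rem}

Now fix~$\tau$. The constants implied by $\ll$ and $\gg$ below are independent of~$j$. Let $\CO$ be the valuation ring of~$k$, with uniformizer $\pi$ and residue field of order~$q$. Choose a closed embedding $\CG\rtimes\CA\hookrightarrow\GL_{N,k}$. As the compact group $V\rtimes B$ stabilizes a lattice, we may assume that it lands in $\GL_N(\CO)$. Let $V_j<V$ and $B_j<B$ be the subgroups of elements $\equiv1\bmod\pi^j$. Each $V_j$ is $B$-invariant, and we set $\bar V_j:=V/V_j$. Since $V$ and $B$ are analytic submanifolds of $\Mat_N(k)$ of dimension~$D$, we have
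\begin{equation}\label{Growth}
|\bar V_j|\gg q^{Dj}\qquad\hbox{and}\qquad[B:B_j]\gg q^{Dj}.
\end{equation}

\begin{Lem}\label{Faithful}
The image $\bar B_j$ of $B$ in $\Aut(\bar V_j)$ satisfies $|\bar B_j|\gg q^{Dj}$.
\end{Lem}

\begin{Proof}
Let $W\subset\Mat_N(k)$ be the linear span of~$V$, and choose a basis of $W$ within~$V$. As $V$ is Zariski dense in~$\CG$, the space $W$ is also the span of~$\CG$. So $\CA$ acts on it by conjugation. The scheme theoretic kernel of this action acts trivially on $\CG$ and is therefore trivial. Thus $\CA\to\GL(W)$ is a closed embedding. The matrix entries of $b\in B$ are therefore regular functions of $b|W$, and by compactness they are Lipschitz functions of it.

If $b$ acts trivially on~$\bar V_j$, it fixes the chosen basis modulo~$\pi^j$. Hence $b\in B_{j-c}$ for a constant $c$ and all $j>c$, and the lemma follows from \eqref{Growth}.
\end{Proof}

Over $\BZ_p$ the next estimate is due to Serre \cite{Serre} and Oesterl\'e \cite{Oesterle}. We include a proof that works in any characteristic.

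\begin{Lem}\label{Points}
Let $X\subset\CO^r$ be a subset whose Zariski closure has dimension $\le e$. Then the image of $X$ in $(\CO/\pi^j\CO)^r$ has cardinality $\ll q^{ej}$.
\end{Lem}

\begin{Proof}
Let $A\subset\CO$ be a system of representatives modulo~$\pi^j$. For $a\in A$ set
$$f_a(x)\ :=\ \prod_{b\in A\smallsetminus\{a\}}\frac{x-b}{a-b}.$$
If $x\equiv a\bmod\pi^j$, then $|f_a(x)|=1$. Suppose instead that $x\equiv a'\bmod\pi^j$ with $a'\in A\smallsetminus\{a\}$. Since $\prod_{b\ne a}|a-b|$ does not depend on~$a$, we then find $|f_a(x)|=|x-a'|/|a-a'|<1$.

For each $(a_1,\ldots,a_r)\in A^r$ whose residue class meets~$X$, choose a point of $X$ in that class and form the polynomial $\prod_if_{a_i}(x_i)$. The matrix of values of these polynomials at these points has entries in $\CO$ and is diagonal and invertible modulo~$\pi$. So the polynomials are linearly independent as functions on~$X$. They have degree $\le rq^j$, and the Hilbert function of the Zariski closure of $X$ in this degree is $\ll q^{ej}$.
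\end{Proof}

Let $S_j$ be the set of isomorphism classes of the finite groups $H_j:=H/\iota(V_j)$ for all groups $H$ of type~$\tau$.

\begin{Prop}\label{Mass}
We have
$$\sum_{H_j\in S_j}\frac1{|\Aut(H_j)|}\ \ll\ \frac1{|\bar V_j|}.$$
\end{Prop}

\begin{Proof}
Set $m:=|Q|$. Let $X$ be the set of all tuples of elements $b_s\in B$ and $v_{s,s'}\in V$ for $s,s'\in Q$ that satisfy
$$b_sb_{s'}\ =\ \iota(v_{s,s'})\,b_{ss'}.$$
These equations define a subvariety of $\CA^Q\times\CG^{Q\times Q}$ whose projection to $\CA^Q$ has finite fibers. So its dimension is at most~$mD$. To each point of $X$ we associate the composition law
$$(x,s)*(y,s')\ :=\ \bigl(x\cdot b_s(y)\cdot v_{s,s'},\ ss'\bigr)$$
on the set $\bar V_j\times Q$. This law depends only on the matrix entries of the point modulo~$\pi^j$. By Lemma \ref{Points} the number of laws obtained is therefore $\ll q^{mDj}$.

Now take a group $H$ of type $\tau$ and identify $H/\iota(V)$ with~$Q$. Choose any $b\in B$ and any representatives $h_s\in H$ of the elements $s\in Q$, and write $h_sh_{s'}=\iota(u_{s,s'})h_{ss'}$ with $u_{s,s'}\in V$. Then $b_s:=b^{-1}h_sb$ and $v_{s,s'}:=b^{-1}(u_{s,s'})$ form a point of~$X$. The bijection
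$$f\colon\ \bar V_j\times Q\longrightarrow H_j,\quad(x,s)\mapsto\iota(b(x))\,h_s$$
transforms the associated law into the group law of~$H_j$, because
$$f(x,s)\,f(y,s')\ =\ \iota\bigl(b(x)\cdot h_s(b(y))\cdot u_{s,s'}\bigr)\,h_{ss'}\ =\ f\bigl((x,s)*(y,s')\bigr).$$
From $f$ one recovers the residue classes $f(1,s)$ of the~$h_s$, and then the image of $b$ in~$\bar B_j$. So we obtain $|\bar V_j|^m\,|\bar B_j|$ different bijections~$f$. Two of them give the same law only if they differ by an automorphism of~$H_j$. Hence at least $|\bar V_j|^m\,|\bar B_j|/|\Aut(H_j)|$ of our laws define a group isomorphic to~$H_j$. Summing over $S_j$ yields
$$|\bar V_j|^m\,|\bar B_j|\sum_{H_j\in S_j}\frac1{|\Aut(H_j)|}\ \ll\ q^{mDj}.$$
Finally $|\bar V_j|^{m-1}|\bar B_j|\gg q^{mDj}$ by \eqref{Growth} and Lemma \ref{Faithful}.
\end{Proof}

\begin{Prop}\label{SSNeg}
The class of all groups of all semisimple types is negligible, provided that we omit the types where $k$ has a positive characteristic dividing~$w$.
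\end{Prop}

\begin{Proof}
By Proposition \ref{Countable} it suffices to treat one type~$\tau$. The numbers $|H^2(H_j,\BZ/w\BZ)|$ are bounded independently of $H$ and~$j$. In positive characteristic this follows from Proposition \ref{H2} (a), and in characteristic $0$ from Proposition \ref{H2} (b) and Remark \ref{CharRem}. So Propositions \ref{Invol} and \ref{Mass} give
$$\sum_{H_j\in S_j}\frac{M(H_j)}{|\Aut(H_j)|}\ \ll\ \sqrt{c(\bar V_j)}.$$
Here $c(\bar V_j)$ is the Haar measure of the set of pairs in $V\times V$ whose commutator lies in~$V_j$. For $j\to\infty$ it tends to the measure of the set of commuting pairs. That measure is~$0$, because these pairs lie in a proper closed subvariety of the smooth connected group $\CG\times\CG$.
\end{Proof}

\section{Linear quotients}
\label{LQ}

We first recall the main theorem of \cite{Pink98}. Let $F$ be a finite product of local fields, and let $G$ be a group scheme over $F$ whose fibers are connected, absolutely simple and adjoint. Let $\Delta<G(F)$ be a compact subgroup that is Zariski dense in each fiber. A \emph{quasi-model} of $(F,G,\Delta)$ consists of a closed semisimple subring $E\subset F$ over which $F$ is finite, a group scheme $G'$ over $E$ of the same kind as~$G$, and an isogeny $\varphi\colon G'\times_EF\to G$ with nowhere vanishing derivative, such that $\Delta\subset\varphi(G'(E))$. As $\varphi$ is totally inseparable, it identifies $\Delta$ with a compact subgroup $\Delta'<G'(E)$. The quasi-model is \emph{minimal} if in every quasi-model of $(E,G',\Delta')$ the subring is $E$ and the isogeny is an isomorphism.

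\begin{Thm}[{Pink \cite[Thm.\,0.2]{Pink98}}]\label{PinkThm}
A minimal quasi-model $(E,G',\varphi)$ exists. The ring $E$ is unique, and $(G',\varphi)$ is unique up to unique isomorphism. The closure of the commutator subgroup of $\Delta'$ is the image of a compact open subgroup of $\tilde G'(E)$, where $\tilde G'$ is the universal covering of~$G'$.
\end{Thm}

\begin{Prop}\label{Dichotomy}
Let $Y$ be a small profinite group having a representation with infinite image over a local field~$L$. Then $Y$ has a quotient of abelian type, or a quotient of a semisimple type whose field $k$ has the same characteristic as~$L$.
\end{Prop}

\begin{Proof}
The image $\Lambda<\GL_n(L)$ is small and has an open pro-$p$-subgroup, where $p$ is the residue characteristic of~$L$. So all its open subgroups are finitely generated.

Suppose first that some open subgroup has infinite abelianization, and hence surjects onto~$\BZ_p$. After shrinking it we obtain an open normal pro-$p$-subgroup $U$ that surjects onto~$\BZ_p$. Dividing $\Lambda$ by the kernel of $U\to U_{\rm ab}/\hbox{torsion}$ gives a group of abelian type.

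Now suppose that all open subgroups have finite abelianization. Being infinite, $\Lambda$ then has no open solvable subgroup. So the identity component $\CL^\circ$ of its Zariski closure is not solvable. After enlarging~$L$, the maximal adjoint semisimple quotient of $\CL^\circ$ is defined over $L$ and is a product of $r\ge1$ absolutely simple groups. View these as the fibers of a group scheme $G$ over $F:=L^r$. Let $\Delta<G(F)$ be the image of the open normal subgroup $\Lambda^\circ:=\Lambda\cap\CL^\circ(L)$, and let $(E,G',\varphi)$ be the minimal quasi-model of $(F,G,\Delta)$.

By conjugation $\Lambda$ acts on the triple $(F,G,\Delta)$, where it acts on $F$ by permuting the factors. By the uniqueness in Theorem \ref{PinkThm}, this action preserves $E$ and lifts uniquely to an action on $(E,G')$, and hence on $(E,\tilde G')$. Again by uniqueness, $\Lambda^\circ$ acts trivially on $E$ and acts on $G'$ through conjugation by~$\Delta'$. Let $E_0$ be the product of the factors of $E$ in one $\Lambda$-orbit. Since $\Lambda$ acts on it through a finite group, the ring of invariants $k:=E_0^\Lambda$ is a local field and $E_0$ is a finite \'etale $k$-algebra. The Weil restriction $\CG$ of $\tilde G'\times_EE_0$ to $k$ is therefore a simply connected semisimple group. We obtain a homomorphism $\Lambda\to\CA(k)$ to its automorphism group, which is continuous because it is so on~$\Lambda^\circ$.

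Let $H$ be its image. The closed commutator subgroup of $\Lambda^\circ$ is open in $\Lambda$ by assumption. By Theorem \ref{PinkThm} its image in $H$ equals $\iota(V')$ for a compact open subgroup $V'<\CG(k)$. Choose a compact open subgroup $B<\CA(k)$ containing~$H$, and a $B$-invariant open pro-$p$-subgroup $V<V'$ that meets the center of $\CG$ trivially. Both can be found using an $H$-invariant lattice in a faithful representation of $\CG\rtimes\CA$. Then $Q:=H/\iota(V)$ is finite, and $H$ has type $(k,\CG,B,V,Q)$.
\end{Proof}

The passage from local fields to coefficient rings is a standard specialization argument.

\begin{Prop}\label{Rings}
Let $Y$ be a small profinite group all of whose representations over local fields of residue characteristic $p$ have finite image. Then every representation $\rho\colon Y\to\GL_n(R)$ over a coefficient ring of residue characteristic $p$ has finite image.
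\end{Prop}

\begin{Proof}
First let $R$ be an integral domain. If $\dim R=0$, it is finite. If $\dim R=1$, it is finite over $\BZ_p$ or $\BF_p[[t]]$ and embeds continuously into a local field. For $\dim R\ge2$ we use induction. The maximal ideal of $R$ is the union of the prime ideals $\mathfrak q$ of height~$1$. Each of these has infinite index and hence Haar measure~$0$, so there are uncountably many of them. The kernel of each $\rho\bmod\mathfrak q$ is open by induction, and $Y$ has only countably many open subgroups. So one open subgroup $U$ is the kernel for infinitely many~$\mathfrak q$. The intersection of these ideals is zero, whence $\rho(U)=1$.

For general $R$ we apply this to the finitely many minimal prime ideals and find an open subgroup $U$ on which $\rho$ is trivial modulo the nilradical. Then $\rho(U)$ is a finitely generated nilpotent pro-$p$-group. By Lemma \ref{Induce} it does not surject onto~$\BZ_p$, so it is finite.
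\end{Proof}

\section{Random groups}
\label{RG}

By a \emph{random profinite group} we mean a family $Y$ of profinite groups indexed by a probability space, such that $|\Sur(Y,H)|$ is measurable for every finite group~$H$. The expected values $\BE\,|\Sur(Y,H)|$ are its \emph{moments}. A statement holds \emph{almost surely} if it holds outside a set of measure~$0$.

\begin{Thm}\label{Main}
Let $Y$ be a random profinite group and $C$ a constant such that
$$\BE\,|\Sur(Y,H)|\ \le\ C\cdot M(H)$$
for all finite groups~$H$. Then almost surely $Y$ is small and the following hold for all open subgroups $U<Y$, all primes~$p$, and all $n\ge1$:
\begin{enumerate}
\item[(a)] Every representation $U\to\GL_n(\overline\BQ_p)$ has finite image.
\item[(b)] If $p\nmid w$, every representation $U\to\GL_n(R)$ over a coefficient ring $R$ of residue characteristic $p$ has finite image.
\end{enumerate}
\end{Thm}

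\begin{Proof}
Since all moments are finite, $Y$ is almost surely small. The group $\Aut(H)$ acts freely on $\Sur(Y,H)$, so $Y$ has a quotient isomorphic to $H$ with probability at most $C\cdot M(H)/|\Aut(H)|$. Hence, given a negligible class, almost surely no quotient of $Y$ belongs to it. We apply this to the classes in Propositions \ref{AbNeg} and \ref{SSNeg}. By Proposition \ref{Dichotomy} it follows that almost surely every representation of $Y$ over a local field has finite image, except perhaps in positive characteristic dividing~$w$.

Every compact subgroup of $\GL_n(\overline\BQ_p)$ is defined over a finite extension of~$\BQ_p$, so this proves (a) for $U=Y$. Proposition \ref{Rings} gives (b) for $U=Y$, and Lemma \ref{Induce} extends both to all~$U$.
\end{Proof}

\begin{Rem}\rm
Compact $p$-adic analytic groups are linear over $\BQ_p$ by \cite[\S7.3]{DDMS}. So (a) implies that no open subgroup has an infinite $p$-adic analytic quotient. The factor $t(H)$ in $M(H)$ cannot be replaced by~$|H|$, as the constant group $Y=\BZ_p$ shows. The restriction $p\nmid w$ in (b) enters only through the bound for $H^2$ in the proof of Proposition \ref{SSNeg}.
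\end{Rem}

\section{Families of groups}
\label{FG}

Fix a prime $p$ and an integer $n\ge1$. Fix also either a finite extension $E$ of $\BQ_p$ with valuation ring~$\CO_E$, or a finite field $\BF$ of characteristic~$p$. In the second case we assume that $p\nmid w$. We let (P) denote the respective one of the following properties of a profinite group~$Y$:
\begin{enumerate}
\item[(P$_E$)] Every representation $Y\to\GL_n(E)$ has finite image.
\item[(P$_\BF$)] Every representation $Y\to\GL_n(R)$ over any coefficient ring $R$ with residue field $\BF$ has finite image.
\end{enumerate}
Set $T:=\GL_n(\CO_E/p^2\CO_E)$, respectively $T:=\GL_n(\BF)$. For a small group $Y$ let $U_0(Y)$ be the intersection of the kernels of all homomorphisms $Y\to T$. Let $U_{i+1}(Y)$ be the subgroup generated by all commutators and $p$-th powers in $U_i(Y)$. These are open characteristic subgroups, and we set $Y^{(i)}:=Y/U_i(Y)$. For $l\ge i$ we have $U_i(Y^{(l)})=U_i(Y)/U_l(Y)$.

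\begin{Prop}\label{Open}
Let $Y$ be a small group that satisfies (a) and (b) of Theorem \ref{Main}. Then there exists $i$ such that every small group $Z$ with $Z^{(i)}\cong Y^{(i)}$ has property {\rm(P)}.
\end{Prop}

\begin{Proof}
We begin with (P$_\BF$). All representations in question factor through the finitely generated group $Y/\bigcap_iU_i(Y)$. So each of the finitely many homomorphisms $Y\to\GL_n(\BF)$ has a universal lift over a coefficient ring. By (b) each universal lift maps $U_0(Y)$ onto a finite $p$-group. Hence there exists $i$ such that all representations in question are trivial on $U_i(Y)$.

Suppose that $Z^{(i+1)}\cong Y^{(i+1)}$, and consider $\rho\colon Z\to\GL_n(R)$. The entries of $\rho(u)-1$ for all $u\in U_i(Z)$ generate an ideal $I$ contained in the maximal ideal~$\mathfrak m$. The group $1+\Mat_n(I/\mathfrak mI)$ is abelian and killed by~$p$, so $\rho\bmod\mathfrak mI$ factors through $Z^{(i+1)}$. It can thus be viewed as a representation of~$Y$, and is therefore trivial on $U_i(Z)$. This means that $I=\mathfrak mI$. By Nakayama's lemma $I=0$, and $\rho$ has finite image.

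Now we turn to (P$_E$). If the claim fails, for every $i$ there exist a small group $Z_i$ with $Z_i^{(i)}\cong Y^{(i)}$ and a representation $\rho_i\colon Z_i\to\GL_n(\CO_E)$ with infinite image. Modulo $p^{i+2}$ it is trivial on $U_i(Z_i)$ and so defines a representation of~$Y$. Let $a_i\ge2$ be maximal such that $\rho_i\equiv1\bmod p^{a_i}$ on $U_0(Z_i)$.

Suppose that $a_i$ takes some value $a$ infinitely often. Since all the sets $\Hom(Y,\GL_n(\CO_E/p^l\CO_E))$ are finite, a subsequence converges to a representation $Y\to\GL_n(\CO_E)$ that is non-trivial modulo $p^{a+1}$ on $U_0(Y)$. As $1+p^2\Mat_n(\CO_E)$ is torsion free, its image is infinite, contradicting (a).

So $a_i\to\infty$. The map $u\mapsto p^{-a_i}(\rho_i(u)-1)$ is a homomorphism from $U_0(Z_i)$ to $\Mat_n(\CO_E/p^{a_i}\CO_E)$ whose image has exponent~$p^{a_i}$. Hence $U_0(Z_i)/U_i(Z_i)\cong U_0(Y)/U_i(Y)$ has a cyclic quotient of order $p^{\min(i,a_i)}$. As $U_0(Y)$ is small, it surjects onto~$\BZ_p$, which again contradicts (a).
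\end{Proof}

\begin{Thm}\label{Density}
Let $Y_1,Y_2,\ldots$ be random small groups on finite probability spaces, and $C$ a constant such that
$$\limsup_{\nu\to\infty}\ \BE\,|\Sur(Y_\nu,H)|\ \le\ C\cdot M(H)$$
for all finite groups~$H$. Then the probability that $Y_\nu$ has property {\rm(P)} tends to~$1$.
\end{Thm}

\begin{Proof}
If not, we may assume that (P) fails with probability $\ge\varepsilon>0$ for every~$\nu$.

For any small group $Z$ we have $|Z^{(0)}|\le|T|^{|\Hom(Z,T)|}$. If $Z^{(i)}\cong Q$, then every homomorphism $U_i(Z)\to\BF_p$ occurs as a coordinate of a homomorphism from $Z$ to the wreath product $\BF_p\wr Q$, so that
$$[U_i(Z):U_{i+1}(Z)]\ \le\ |\Hom(Z,\BF_p\wr Q)|.$$
The expected number of homomorphisms from $Y_\nu$ to any fixed finite group is bounded in~$\nu$. By Markov's inequality and induction on~$i$, the distributions of the finite groups $Y_\nu^{(i)}$ are therefore tight for each~$i$. After passing to a subsequence they converge to a probability distribution for every~$i$.

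The limits are compatible. So they define a random sequence of finite groups $Q_i$ with $Q_{i+1}^{(i)}\cong Q_i$. Choose such isomorphisms and let $Y$ be the inverse limit. Then $Y^{(i)}\cong Q_i$, and by monotone convergence and Fatou's lemma
$$\BE\,|\Sur(Y,H)|\ =\ \sup_i\ \BE\,|\Sur(Q_i,H)|\ \le\ C\cdot M(H).$$
Call a finite group $Q$ \emph{$i$-good} if every small group $Z$ with $Z^{(i)}\cong Q$ has property (P). By Theorem \ref{Main} and Proposition \ref{Open}, almost surely $Q_i$ is $i$-good for some~$i$, and then for all larger~$i$. So there is a fixed $i$ for which this happens with probability $>1-\varepsilon$. Then $Y_\nu^{(i)}$ is also $i$-good with probability $>1-\varepsilon$ for all large~$\nu$, a contradiction.
\end{Proof}

\section{Galois groups}
\label{GG}

Fix a non-trivial finite group $\Gamma$ of order prime to~$w$, and an element $\gamma\in\Gamma$ with $\gamma^2=1$. By a \emph{$\Gamma$-group} we mean a profinite group of order prime to $|\Gamma|$ with an action of~$\Gamma$. We write $\Sur_\Gamma$ for equivariant surjections. For any finite $\Gamma$-group $N$ set
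$$b(N)\ :=\ \frac{|N^\Gamma|}{|N^\gamma|}\cdot|H^2(N\rtimes\Gamma,\BZ/w\BZ)|.$$

\begin{Prop}\label{Semidirect}
Let $X$ be a random $\Gamma$-group with $\BE\,|\Sur_\Gamma(X,N)|\le C\cdot b(N)$ for all finite $\Gamma$-groups~$N$. Then for all finite groups $H$ we have
$$\BE\,|\Sur(X\rtimes\Gamma,H)|\ \le\ C\,|\Gamma|^{|\Gamma|}\cdot M(H).$$
The same holds for a sequence of random $\Gamma$-groups with $\limsup\BE$ in place of~$\BE$.
\end{Prop}

\begin{Proof}
Any surjection $X\rtimes\Gamma\to H$ maps $X$ onto a normal subgroup $N$ of order prime to $|\Gamma|$ and of index dividing~$|\Gamma|$. There is at most one such~$N$. The surjection is given by a homomorphism $s\colon\Gamma\to H$ that surjects onto $H/N$, together with an element of $\Sur_\Gamma(X,N)$ for the action defined by~$s$.

There are at most $|\Gamma|^{|\Gamma|}$ surjections $\Gamma\to H/N$. By the Schur-Zassenhaus theorem the lifts $s$ of each form a single $N$-conjugacy class, of cardinality $[N:N^\Gamma]$. This class contributes at most
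$$C\cdot[N:N^\gamma]\cdot|H^2(N\rtimes\Gamma,\BZ/w\BZ)|.$$
Here $[N:N^\gamma]$ is the number of $N$-conjugates of $s(\gamma)$, so it is at most $t(H)$. Since $|\Gamma|$ is prime to~$w$, both $H^2(N\rtimes\Gamma,\BZ/w\BZ)$ and $H^2(H,\BZ/w\BZ)$ are equal to $H^2(N,\BZ/w\BZ)^\Gamma$.
\end{Proof}

Let $K_0$ be a number field without non-trivial unramified extensions, for example~$\BQ$, and let $w$ be the number of its roots of unity of order prime to~$|\Gamma|$. Consider Galois extensions $K/K_0$ with group $\Gamma$ and with a prescribed class $\gamma_v$ of complex conjugation at each infinite place~$v$. Let $X_K$ be the Galois group over $K$ of the maximal extension that is unramified at all places and has degree prime to~$|\Gamma|$. This is a small $\Gamma$-group.

Sawin and Wood \cite[Conj.\,1.3, Thm.\,1.5]{SW} construct a random $\Gamma$-group $X$ and conjecture that its moments are the averages of $|\Sur_\Gamma(X_K,N)|$. Their groups also carry an orientation. After summing over orientations as in \cite[Prop.\,2.1]{SZ}, the moments are
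\begin{equation}\label{SWMoments}
\BE\,|\Sur_\Gamma(X,N)|\ =\ \frac{|N^\Gamma|\cdot|H^2(N\rtimes\Gamma,\BZ/w\BZ)|}{\prod_v|N^{\gamma_v}|}
\end{equation}
if the group of coinvariants $N_\Gamma$ is trivial, and $0$ otherwise. They are at most $b(N)$ if we take $\gamma$ in one of the classes~$\gamma_v$. So Proposition \ref{Semidirect} and Theorem \ref{Main} yield:

\begin{Thm}\label{Models}
For the random group $X$ of Sawin and Wood the following holds almost surely. Every representation of every open subgroup of $X$ over any~$\overline\BQ_p$, or over any coefficient ring of residue characteristic $p\nmid w$, has finite image.
\end{Thm}

The groups in \cite{LWZ} and \cite{LW} avoid the primes dividing the number of roots of unity. Their moments for extensions of $\BQ$ are at most $[N^\gamma:N^\Gamma]^{-1}$, so for them the theorem holds with $w=1$. For $p$-tower groups it reads as follows.

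\begin{Cor}\label{Schur}
For any odd prime~$p$, almost every weak Schur $\sigma$-group for the measure $\mu_\infty$ of \cite{PR} has the property that all representations of its open subgroups over coefficient rings have finite image. In particular it has no infinite $p$-adic analytic quotient.
\end{Cor}

\begin{Proof}
Take $\Gamma=\{1,\sigma\}$ and $\gamma=\sigma$ and $w=1$, so that $b(N)=1$. Let $N^-$ be the set of elements of a finite $p$-group $N$ that are inverted by~$\sigma$. The free pro-$p$-group on $d$ odd generators has $|N^-|^d$ equivariant homomorphisms to~$N$, and each kills $d$ random odd relations with probability $|N^-|^{-d}$. So the moments of the quotient are at most~$1$. By Fatou's lemma the same holds for the limit measure $\mu_\infty$ of \cite[\S9]{PR}. Now apply Proposition \ref{Semidirect} and Theorem \ref{Main}.
\end{Proof}

If $X_K$ has a representation of dimension $n$ with infinite image, then $X_K\rtimes\Gamma$ has one of dimension $n|\Gamma|$ over the same ring. So Proposition \ref{Semidirect} and Theorem \ref{Density} in dimension $n|\Gamma|$ imply:

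\begin{Thm}\label{NF}
Order the fields $K$ in any way such that, for some constant $C$ and all finite $\Gamma$-groups~$N$, the upper limit of the averages of $|\Sur_\Gamma(X_K,N)|$ is at most $C\cdot b(N)$. Then for each property {\rm(P)} from Section \ref{FG} the fields for which $X_K$ satisfies {\rm(P)} have density~$1$. In particular this follows from \cite[Conj.\,1.3]{SW}.
\end{Thm}

For function fields the analogue of the Fontaine-Mazur conjecture is false, even if one requires a place to split completely (see Ihara \cite{Ihara}). But we can now show that it holds for most fields. Fix a finite set $\Sigma$ of primes not dividing~$|\Gamma|$, and let $w$ be a product of powers of primes in~$\Sigma$. Let $\mathcal E(q,d)$ be the set of $\Gamma$-extensions $K/\BF_q(t)$ that split at $\infty$ and whose ramified places have total degree $\le d$. Let $X_K^\Sigma$ be the Galois group of the maximal unramified pro-$\Sigma$-extension of $K$ that splits at all places above~$\infty$.

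\begin{Thm}\label{FF}
Let $q$ run through the prime powers that are prime to $|\Gamma|$ and to~$\Sigma$, and for which the $\Sigma$-part of $q-1$ is~$w$. Then for each property {\rm(P)} from Section \ref{FG} we have
$$\lim_{q\to\infty}\ \limsup_{d\to\infty}\ \frac{|\{K\in\mathcal E(q,d)\mid X_K^\Sigma\hbox{ does not satisfy {\rm(P)}}\}|}{|\mathcal E(q,d)|}\ =\ 0.$$
\end{Thm}

\begin{Proof}
Any finite $\Gamma$-quotient $N$ of $X_K^\Sigma$ is a $\Sigma$-group. It satisfies $N_\Gamma=1$, because $\BF_q(t)$ has no non-trivial unramified extension split at~$\infty$. For such $N$ and all $q$ that are large in terms of $\Gamma$ and~$N$, the average of $|\Sur_\Gamma(X_K^\Sigma,N)|$ over $\mathcal E(q,d)$ converges for $d\to\infty$ to $b(N)$ with $\gamma=1$. This is \cite[Thm.\,1.2]{SW}, summed over orientations.

If the theorem is false, there are $q_\nu\to\infty$ for which the upper limit exceeds some $\varepsilon>0$. Enumerate the groups~$N$. Choose $d_\nu$ such that the proportion in the theorem exceeds~$\varepsilon$, and such that the average over $\mathcal E(q_\nu,d_\nu)$ is at most $2b(N)$ for each of the first $\nu$ groups $N$ for which $q_\nu$ is large enough. This contradicts Proposition \ref{Semidirect} and Theorem \ref{Density} in dimension~$n|\Gamma|$.
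\end{Proof}

Finally, there is an unconditional result for number fields if one varies the split primes instead of the field. Let $K$ be any number field and $S$ any finite set of places, possibly containing those above~$p$. Let $G$ be the Galois group of the maximal pro-$p$-extension of $K$ unramified outside~$S$, and let $d$ be its minimal number of generators.

\begin{Prop}
For each property {\rm(P)} from Section \ref{FG} and a set of $d$-tuples of primes of $K$ of density~$1$, the largest quotient of $G$ in which these primes split completely satisfies {\rm(P)}.
\end{Prop}

\begin{Proof}
There are at most $|H|^d$ surjections from $G$ onto a finite group~$H$. By the Chebotarev density theorem each factors through the quotient in question for a set of tuples of density $|H|^{-d}$. So the limiting moments are at most~$1$, and Theorem \ref{Density} applies with $w=1$.
\end{Proof}

\end{document}
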